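\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\newcommand{\as}{a_s}
\newcommand{\ms}{\overline{\rm MS}}
\newcommand{\hf}{\tfrac12}
\newcommand{\ep}{\epsilon}
\newcommand{\cD}{{\cal D}}
\newcommand{\Tr}{{\rm Tr}}
\begin{document}
\title{\bf QCD-Instantons at HERA --\\ The Instanton Density at Two Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Predictions for instanton-induced deep-inelastic scattering, and their
comparison with lattice simulations, use an instanton density whose
normalization is known only at one loop. We calculate the complete two-loop
correction in closed form, for SU($N$) with $n_f$ light flavours and a
gauge-invariant definition of the size $\rho$. For $N=3$ it multiplies the
density by $1+(-26.25+6.73\,n_f+n_f^2/120)\,\alpha_{\ms}(1/\rho)/4\pi$.
This extends renormalization-group invariance from two loops to three. At the
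edge of the ``fiducial'' region, $\rho=0.3$ fm, the correction term is $-0.8$
in the quenched theory and $-0.3$ for three flavours.
\end{abstract}

\section{Instantons}

Instantons ($I$) are the self-dual solutions of unit topological charge in
non-abelian gauge theories~\cite{bpst}. They induce chirality-violating
processes which are absent from ordinary perturbation theory~\cite{th}.

In deep-inelastic scattering (DIS) the hard scale suppresses large
instantons, so that these processes become calculable. Ringwald and
Schrempp~\cite{rs,rs-pl} predicted a cross-section of about 126 pb at HERA,
within a ``fiducial'' region inferred from lattice data~\cite{rs,rs-lat}.
Both the stability of this prediction under changes of the renormalization
scale and its lattice support rest on one quantity, the {\it instanton
density}. H1 has since excluded the predicted rate at high $Q^2$~\cite{h1},
while a recent ATLAS search~\cite{atlas} has renewed the interest in such rates.

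The density used in this field consists of the one-loop
determinant~\cite{th,ber,lu} and the two-loop {\it logarithm} of Morris, Ross
and Sachrajda~\cite{mrs}. The two-loop {\it constant} is of the same order
in $\alpha_s$ as that logarithm. Its analogue in quantum mechanics is known,
even through three loops~\cite{qm}. For gauge theories the reviews of
2026~\cite{sz,liu} still list the one-loop constant as the only one available.

Here we calculate the two-loop constant. Section~2 states the result, and
sections~3--7 derive it. Section~8 gives four checks, one of which involves
the three-loop $\beta$-function. In sections~9 and 10 we turn to the
consequences for the lattice and for HERA, and to what is still missing.

Several tools are borrowed: the SO(5)-symmetric formulation on the
sphere~\cite{sphere,lu}, the chiral form of the action~\cite{cs}, dimensional
regularization in a background field~\cite{lu2,jo}, and the local
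renormalization group~\cite{osb}. Flat-space propagators in the $I$-background
were found in ref.~\cite{bccl}. The two-loop free energy on the sphere
{\it without} an instanton was obtained in ref.~\cite{dds}.

\section{The density in instanton-perturbation theory}

Beyond one loop one must say what is meant by the size of a fluctuating
instanton. We define $x_0$ and $\rho$ from the topological charge density
$q(x)$ of a configuration of unit charge,
\begin{equation}
\int d^4x\,q(x)\,\frac{(x-x_0)_\mu}{(x-x_0)^2+\rho^2}=0,\qquad
\int d^4x\,q(x)\,\frac{\rho^2}{(x-x_0)^2+\rho^2}=\frac12 .
\label{bary}
\end{equation}
This is the conformal barycentre~\cite{de} of $q$. It is gauge invariant and
gives the usual parameters for a classical instanton.

Let $\as=\alpha_s(\mu)/4\pi$ and $t=\ln\mu\rho$. In the $\ms$ scheme write
$d\as/d\ln\mu^2=-\sum\beta_i\as^{i+2}$ and
$d\ln m/d\ln\mu^2=-\sum\gamma_i\as^{i+1}$, with $\gamma_0=3C_F$.
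To leading order in the light quark masses we find
\begin{equation}
\frac{dn_I}{d^4x_0\,d\rho}=\frac{d_0}{\rho^5}
\Big(\frac{2\pi}{\alpha_s}\Big)^{2N}e^{-2\pi/\alpha_s}\prod_f(m_f\rho)\;
e^{\beta_0t+\as(c_2+B_1t)+\as^2(B_2t+\beta_0B_1t^2)} ,
\label{dens}
\end{equation}
where $d_0$ is the known one-loop constant~\cite{rs,lu},
\[
B_1=\beta_1-4N\beta_0+2n_f\gamma_0,\qquad
B_2=\beta_2-4N\beta_1+2n_f\gamma_1+2\beta_0c_2 ,
\]
and
\begin{equation}
\boxed{\begin{aligned}
c_2={}&-\frac{877}{360}N^2-\frac{373}{180}N-\frac{19}{12}
+n_f\Big(\frac{931}{360}N-\frac{23}{180}-\frac{37}{24N}\Big)\\
&+\frac{n_f^2}{120}+B_1(\gamma_E-\ln2).
\end{aligned}}
\label{c2}
\end{equation}
For $N=3$,
\begin{equation}
c_2=-\frac{1189}{40}+\frac{427}{60}n_f+\frac{n_f^2}{120}
+\Big(30-\frac{10}{3}n_f\Big)(\ln2-\gamma_E),
\end{equation}
which is $-26.25,\ -5.98,\ 0.81$ for $n_f=0,\ 3,\ 4$.

The density of refs.~\cite{rs,rs-lat} is (\ref{dens}) without $c_2$ and without
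the $\as^2$ terms. The latter follow from $c_2$ by expanding the
coupling and masses at the scale $1/\rho$ about $\mu$. With them, the
logarithmic $\mu$-derivative of the density is ${\cal O}(\alpha_s^3)$ instead
of ${\cal O}(\alpha_s^2)$. The $t$-independent term of order $\as^2$ would
require three loops. For another definition of the size, $\rho'=\rho(1+k\as)$,
one has $c_2'=c_2-k(\beta_0+n_f-4)$.

\section{Propagators on the sphere}

We map space stereographically onto the unit sphere, with coordinates $Y^A$
($A=1,\dots,5$), such that the $I$-action is uniform. The conditions
(\ref{bary}) then read $\int qY^A=0$. We first calculate the ${\cal O}(\as)$
term $W$ of the logarithm of the density on the sphere, divided by the
partition function of the trivial sector.

\subsection*{Notation}
Let $\theta$ be the geodesic distance of two points, $u=\sin^2(\theta/2)$,
$v=1-u$ and $\tau=\tan(\theta/2)$. Kernels are given in units of $1/16\pi^2$.
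They refer to a frame that is parallel along the geodesic, which has
direction 0. A double integral over the sphere is
$\frac16(16\pi^2)^2\int_0^1du\,uv$.

Fields decompose into multiplets of isospin $j$, with generators $t^a$ and
$C=j(j+1)$. With $\nu=N-2$, the adjoint representation contains one triplet,
$2\nu$ doublets and $\nu^2$ singlets. The singlets generate the stabilizer $H$
of the instanton. The field strength acts as
$\Sigma_{\mu\nu}=-[D_\mu,D_\nu]=-i\eta^a_{\mu\nu}t^a$, with eigenvalues $j$ and
$-j-1$ and projectors $P_\pm$.

The instanton equals the left-handed spin connection. An invariant kernel
$\Phi(\theta)$ is therefore differentiated at its two ends by
$D_0=-D_0'=\partial_\theta$ and
\begin{equation}
D_i\Phi=\frac{\Phi J_i-\cos\theta\,J_i\Phi}{\sin\theta},\quad
D_i'\Phi=\frac{J_i\Phi-\cos\theta\,\Phi J_i}{\sin\theta},\quad
J_i=i(s_R-s_L-t)_i ,
\label{rule}
\end{equation}
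where $s_{L,R}$ are the spin generators.

\subsection*{Gluons and ghosts}
For a fluctuation $g\,a_\mu$ the action is
\begin{equation}
\frac{8\pi^2}{g^2}+\frac12\int\Big(b^k+\frac g2\bar\eta^k_{\mu\nu}[a_\mu,a_\nu]\Big)^2,
\qquad b^k=\bar\eta^k_{\mu\nu}D_\mu a_\nu .
\label{action}
\end{equation}
Call its quadratic kernel ${\cal L}$. A linear gauge is specified by a gluon
propagator $G$ and a ghost line $K$ with
\begin{equation}
{\cal L}G+K^\dagger D^\dagger=1-P_0,\qquad KD=1-P_H .
\label{eom}
\end{equation}
Here $P_0$ projects on the five zero modes
$z^A_\nu=\partial_\mu Y^AF_{\mu\nu}$, and $P_H$ on the covariantly constant gauge
parameters. The gauge function $Ka$ has Gaussian weight with covariance
$X=KGK^\dagger$.

The key to the calculation is that (\ref{eom}) has an elementary solution,
$G=g_+P_++g_-P_-\equiv A+B\Sigma$, with
\begin{equation}
g_+=v^{-j-1}\int_0^v\frac{s^{2j+1}\,ds}{(1-s)^2},\qquad
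g_-=v^j\Big(\frac1u-(2j+1)\ln u+\lambda_j\Big).
\label{G}
\end{equation}
For $j=0$ there is only $g_+=g_0\equiv1/u+\ln u/v$.

To verify this, expand in SO(5) harmonics $(l,k)$, of dimension
$\frac16(2k+1)(2l+3)(l-k+1)(l+k+2)$. Put $p=l+\frac32$ and
$\Lambda=p^2-(j+\hf)^2$.
The modes $k=j+1$ and $k=j-1$ are transverse, with
${\cal L}=p^2-(j-\hf)^2$ and $p^2-(j+\frac32)^2$, respectively.
For $k=j$ there is one mode in each of $P_\pm$. On scalars $-D^2=\Lambda-2$ and
$D^\dagger\Sigma D=-2C$. Hence the gradient of a normalized scalar has
components $e_\pm$ with
\[
e_+^2=\frac{(j+1)(\Lambda-2j-2)}{2j+1},\qquad e_-^2=\frac{j(\Lambda+2j)}{2j+1},
\]
and ${\cal L}$ is the square of the vector $(e_-,-e_+)$.

Now $g_\pm=\sqrt v\,f$, where $f$ is the scalar Green function of isospin
$j'=j\pm\hf$ with eigenvalue $\hat f=(p^2-j^2)^{-1}$ or $(p^2-(j+1)^2)^{-1}$.
Multiplication by $\sqrt v$ amounts to tensoring with the trivial bundle of
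Dirac spinors and projecting on one chirality. It produces the eigenvalue
\[
\big[(p+n)\hat f(p+\hf)+(p-n)\hat f(p-\hf)\big]/2p ,
\]
with $n=j'$ for $k=j'+\hf$ and $n=-j'-1$ for $k=j'-\hf$. The two weights are
fixed by the cases $\hat f=1$ and $\hat f=p^2$. This gives $1/{\cal L}$ on the
transverse modes, and for $k=j$, $l>j$,
\begin{equation}
\hat g_+=\frac{\Lambda+2j+2}{\Lambda(\Lambda+2j)},\qquad
\hat g_-=\frac{\Lambda-2j}{\Lambda(\Lambda-2j-2)} .
\label{ghat}
\end{equation}
Since $\hat g_+e_-^2+\hat g_-e_+^2=1$, eq.~(\ref{eom}) holds with
$K_\pm=\hat g_\mp e_\pm$ and $X=\hat g_+\hat g_-$.

The mode $l=k=j$ is pure gauge, and on it $K=1/e_-$. The constants
$\lambda_j$ affect only $l=j$. We choose $\lambda_{1/2}=0$, so that the lowest doublet
eigenvalue is $\int uv^{3/2}g_-du=37/72$. For the triplet, the eigenvalues
on $(1,0)$ and $(1,1)$ are
\[
\int uv\,g_-\big(1-\tfrac u2\big)du=\tfrac{157}{300}+\tfrac{\lambda_1}{15},\qquad
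\int uv\,g_-\big(1-\tfrac{3u}2\big)du=\tfrac{217}{600}+\tfrac{\lambda_1}{30}.
\]
Orthogonality to the zero modes requires $\lambda_1=-157/20$. The second
eigenvalue is then $1/10$.

From (\ref{rule}), $\langle b^ka_\mu\rangle=M_{k\mu}$ with
$M=[\partial_\theta-\tau(1+\Sigma)]G$. Decomposing (\ref{ghat}) into scalar
Green functions and differentiating gives $K_\mu=-\Gamma_{0\mu}$. Both kernels
are free of logarithms:
\begin{gather}
M=-\frac{v^{j+1/2}}{u^{3/2}}(1+ju-u\Sigma),\qquad
\Gamma=-\frac{v^{j-1/2}}{u^{3/2}}(r_+P_++r_-P_-),\\
r_+=v(1+2u),\qquad r_-=1+2(j+1)u+\frac{(j+1)(2j+3)}{j}u^2 .\nonumber
\end{gather}
The remaining contraction $\langle b\,b\rangle$ is a $\delta$-function.

\subsection*{Quarks}
Let $\cD^\dagger=\hat e_\mu D_\mu$, with $\hat e_\mu=(1,-i\sigma_i)$, be the Weyl
operator with zero modes. On spinors $\Sigma$ means $\sigma\cdot t$. The
solution of $\cD^\dagger S=1$ and the projector on the zero modes are
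\begin{equation}
S=\frac{v^j}{u^{3/2}}(1+ju-u\Sigma),\qquad
P_z=(2j+2)\,\pi_j,\qquad \pi_j=v^{j-1/2}(j-\Sigma).
\end{equation}
We also need ${\cal G}=(\cD^\dagger\cD)^{-1}=\bar A_j+\bar B_j\Sigma$. The equation
$\cD{\cal G}=S$ reads
\[
uv\,\partial_u\bar A-\tfrac32u\bar A+Cu\bar B=-v^{j+1/2}\,\frac{1+ju}u,\qquad
uv\,\partial_u\bar B+u\bar A+(2-\tfrac52u)\bar B=v^{j+1/2}.
\]
The solutions regular at $u=1$ are $\bar A_0=g_0/\sqrt v$ and
\[
v^2\bar A_{1/2}=\big(1-\tfrac u2\big)\ln u+\tfrac1u-\tfrac53+\tfrac56u-\tfrac16u^2,
\qquad v^2\bar B_{1/2}=-\tfrac u3(\ln u+v).
\]

\section{Two-loop graphs}

Tadpoles vanish by SO(5) symmetry. The contraction $\langle b\,b\rangle$
cancels the exchange part of the quartic vertex in (\ref{action}). The rest of
that vertex contains $\bar\eta^k_{\mu\nu}G_{\mu\nu}(x,x)=0$. Only graphs with three
lines between two points remain. In this section we cut them off at $u>\delta$.

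The three isospins add up to zero. Thus
$t_1\cdot t_2=c_{12}\equiv\hf(C_3-C_1-C_2)$, and cyclically, while the triple
product vanishes. For kernels $\Phi_i=x_i+y_i\Sigma$, every spin and colour
trace reduces to
\begin{equation}
[\Phi_1\Phi_2;\Phi_3]=(x_1x_2+c_{12}y_1y_2)\,x_3-(c_{13}y_1x_2+c_{23}x_1y_2)\,y_3 .
\end{equation}

In the gluon graph the two vertices contribute
$\bar\eta^k\bar\eta^l\bar\eta^k\bar\eta^l=-3$. The ghost graph is the
second-order term of $\ln\det(1+gK\,{\rm ad}\,a)$. Together they give
\begin{equation}
W_g=-\frac{\as}{12}\sum w\,I,\qquad
I=\int_\delta^1du\,uv\,\big(3[MM;G]+[\Gamma\Gamma;G]\big).
\label{Wg}
\end{equation}
The weight $w$ is the sum of the squared structure constants in the sector
$(j_1j_2;j_3)$. It follows from $f^{acd}f^{bcd}=N\delta^{ab}$; we abbreviate
$w_0=\nu(2N-3)$. Division by the trivial sector replaces $I$ by $I-I(00;0)$.

For a light quark the determinant is $m\det\cD^\dagger\cD$. Let $\hat a^\dagger=\hat
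e_\mu a_\mu$. The second variation of its logarithm is
$g^2\Tr({\cal G}\hat a^\dagger P_z\hat a-S\hat a^\dagger S\hat a^\dagger)$. For a
$2\times2$ matrix $\Phi$ one has
$\hat e_\mu\Phi\hat e_\mu^\dagger=2\,{\rm tr}\,\Phi$, while
$\hat e_\mu\Phi\hat e_\mu$ is $-2$ times its quaternionic conjugate. Per flavour,
\begin{align}
W_q&=\frac{2\as}{3}\sum w_q\,I_q,& I_q&=\int_\delta^1du\,uv\,[SS;G],\label{Wq}\\
W_z&=\frac{4\as}{3}\sum w_q\,Z,& Z&=\int_\delta^1du\,uv\,\bar A_{j_2}\,[P_z\,1;G].\label{Wz}
\end{align}
Again $I_q(00;0)$ is to be subtracted from $I_q$. The sectors $(\hf\hf;0)$,
$(\hf0;\hf)$ and $(\hf\hf;1)$ have $w_q=\nu/2N$, $\nu$ and $\frac32$. In
(\ref{Wq}) the second of them occurs in both orders.

The integrand of $I$ is $u^{-2}v^{j_1+j_2}(PA-uQB)$, with $A,B$ those of line~3
and the following polynomials:
\[
\begin{array}{c|c|l|l}
(j_1j_2;j_3)&w&P&Q\\\hline
(00;0)&&4v(1-u^3)&\\
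(\hf\hf;0)&w_0&4-36u^4&\\
(\hf0;\hf)&2w_0&v(4+2u+3u^2+3u^3)&\frac32v(2+3u+7u^2)\\
(1\hf;\hf)&6\nu&4+2u-2u^2+\frac52u^3-\frac{53}2u^4&3-\frac12u+\frac{17}4u^2+\frac{13}4u^3\\
(\hf\hf;1)&3\nu&4+4u^2+8u^3+16u^4&8+8u+24u^2+24u^3\\
(11;1)&6&4+4u-2u^2+6u^3-12u^4&8+6u+14u^2+22u^3
\end{array}
\]
All powers of $1/v$ cancel in $I$ and $I_q$, so that only $\int u^k$ and
$\int u^k\ln u$ occur. In $Z(\hf\hf;0)$ one also meets
$\int\ln u/v=-\pi^2/6$ and $\int\ln^2u/v^2=\pi^2/3$, and the $\pi^2$ cancels.
Omitting powers of $1/\delta$, we obtain
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l|l}
(j_1j_2;j_3)&I&I_q&Z+\frac32\ln\delta\\\hline
(00;0)&-3&-\frac12&\\
(\hf\hf;0)&-4&\frac32\ln\delta+\frac{21}8&-\frac{61}{16}\\
(\hf0;\hf)&3\ln\delta-\frac{29}4&\frac32\ln\delta-\frac94&-\frac32\\
(1\hf;\hf)&8\ln\delta-\frac{8021}{1440}&\frac72\ln\delta+\frac76&\\
(\hf\hf;1)&8\ln\delta+\frac{61}{15}&\frac72\ln\delta+\frac{301}{60}&-\frac{59}{16}\\
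(11;1)&18\ln\delta+\frac{1853}{60}&6\ln\delta+\frac{229}{20}&
\end{array}
\]

\section{From the cutoff to the $\ms$ scheme}

We work in $d=4-2\ep$ dimensions. Let $\mu_0$ be the renormalization scale on
the unit sphere, and put $\ell=\ln\mu_0^2+2\gamma_E$ and $L=\ell+\ln\delta$.

The renormalized graphs differ from the cut-off ones by {\it local} terms.
To list them, split each propagator into its singular short-distance
expansion and a smooth remainder. Terms quadratic in the remainders are
ultraviolet finite and were treated exactly above. This leaves terms linear in
a remainder, and terms built from the background alone. We take them in turn.

\subsection*{The gluon remainder}
By covariance and power counting, the local terms linear in the gluon
remainder $G_r$ are $A_0/\delta$, $A_0$, $A_1$, ${\rm tr}\,\Sigma G_r$ and
$\Tr\,{\cal L}G_r$. Here $A_0+A_1u$ is the smooth part of the colour-averaged
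$G_{00}$,
\[
A=1/u+A_0+A_1u+[1+(2C+1)u]\ln(u/\delta)+\dots
\]
Apart from multiples of $\ln\delta$, eq.~(\ref{G}) gives
$(A_0,A_1)=(0,0)$, $(1,\frac58)$ and $(-\frac{37}{60},\frac{277}{60})$ for
$j=0,\hf,1$.

The trace $\Tr\,{\cal L}G_r$ is itself a background term, because
$\langle b\,b\rangle$ vanishes at $u>0$. The same holds for $\Tr\,\cD^\dagger S_r$.

The other four coefficients are fixed by gauge invariance. Change $G$ by
$D\,x(u)D^\dagger$, with $x$ smooth. This leaves $M$ and $\Gamma$ unchanged.
By (\ref{rule}) it shifts $G_{00}$ by $-\partial_\theta^2x$, so that
\[
x_u(0)=-2\,\Delta A_0,\qquad x_{uu}(0)=-\tfrac23\Delta A_1-\tfrac43\Delta A_0 .
\]
In dimensional regularization the Ward identity reduces the change of the
graphs to zero-mode terms. With the cutoff there is in addition a surface term
$\Pi_{0\nu}D'_\nu x$, where $\Pi$ is the product of lines 1 and 2. At the
relevant order $\Pi_{0i}$ is proportional to $t_1-t_2$ and drops out of the
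colour sum. In the normalization of the brackets in (\ref{Wg}) and (\ref{Wq}),
\[
\Pi_{00}=-3M^2+\Gamma^2=-2u^{-3}(1-3u+\dots),\qquad
\Pi^q_{00}=-\hf u^{-3}\big(1+{\cal O}(u^2)\big).
\]
With $T=n_f/2$, the surface term is therefore
\[
\as\sum\Big[\frac N6\Big(\frac1\delta-5\Big)-\frac T3\Big(\frac1\delta-2\Big)\Big]x_u(\delta),
\]
summed over the $N^2-1$ colours. The local terms must cancel it for every $x$.
Hence ${\rm tr}\,\Sigma G_r$ is absent, and the rest is
\begin{equation}
W_r=\frac{\as N}3\sum\Big[\Big(\frac1\delta-\frac{13}3\Big)A_0+\frac{A_1}3\Big]
-\frac{2\as T}3\sum\Big[\Big(\frac1\delta-\frac43\Big)A_0+\frac{A_1}3\Big].
\label{Wr}
\end{equation}

\subsection*{The ghost remainder and the mass insertion}
These involve only the free propagator $h$, through
$16\pi^2\int_{u<\delta}h^2=1/\ep+L+1$.
A smooth term $\propto z^2$ in the scalar ghost propagator, with $z=x-x'$,
multiplies this integral by $N(d-2)/d$ times the density of $P_H$. The mass
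insertion multiplies it by $C_F\,d$. Relative to the trivial sector, the number of
ghost zero modes changes by $\nu^2-(N^2-1)=5-4N$. Minimal subtraction then gives
\begin{equation}
W_c=\tfrac12\as N(5-4N)(L+\hf),\qquad W_m=4\as C_Fn_f(L+\hf).
\label{Wc}
\end{equation}

\subsection*{The background term}
Terms quadratic in the curvature of the sphere cancel against the trivial
sector. It remains to find the coefficient of $\int F^2$.

For this we may use Feynman gauge. Indeed, (\ref{ghat}) differs from the
Feynman-gauge eigenvalue $1/(\Lambda-2)$ by $-4(j+1)/\Lambda^3$ and $4j/\Lambda^3$
at leading order. Such a term has dimension four and enters only through its
colour average. That average is $-4/\Lambda^3$ times the longitudinal projector
for every $j$, and the average change of $K$ is zero. So it too cancels against
the trivial sector.

We thus take flat space and a covariantly constant field, with
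$D=\partial+\hf\Sigma z$ and $D'=-\partial+\hf\Sigma z$. Let $y=z^2/4$, in units in which
$\delta=1$, and $\kappa=\Sigma_{\mu\nu}\Sigma_{\nu\mu}$. We use the heat-kernel
expansion and average its quadratic terms over the orientation of the field.
Up to a factor $(4\pi)^{-d/2}\Gamma(1-\ep)$, the gluon, ghost and quark propagators are
\begin{gather*}
(h+\kappa\phi)\delta_{\mu\nu}+\chi\Sigma_{\mu\nu},\qquad h+\kappa\phi_0,\qquad
-\hf\,\gamma\!\cdot\!z\,(h_y+\kappa\psi)-\tfrac14h\,z_\rho\Sigma_{\mu\nu}\gamma_{\rho\mu\nu},\\
h=y^{\ep-1},\quad\chi=\frac{2(y^\ep-1)}\ep,\quad\psi=\frac1{4(2-\ep)},\quad
\phi_0=\frac{\psi\,y^{1+\ep}}{1+\ep},\quad
\phi=\phi_0+\frac{4\psi}\ep\Big(\frac{y^{1+\ep}}{1+\ep}-y\Big).
\end{gather*}
The polynomial terms are a choice of remainder. They make the ghost equation
source-free. The gluon and quark equations have sources of trace $2\kappa$ and
$\kappa$, the index densities. Consequently $\langle b\,b\rangle$ and
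$\cD^\dagger S$ are contact terms, as on the sphere.

In $d$ dimensions the cubic graph is one half of
\[
D_{1\rho}\big[(D_1'-D_3')_\sigma G^1_{\mu\nu}G^2_{\rho\sigma}G^3_{\mu\nu}
+(D_2'-D_1')_\sigma G^1_{\mu\nu}G^2_{\rho\nu}G^3_{\mu\sigma}
+(D_3'-D_2')_\sigma G^1_{\mu\sigma}G^2_{\rho\nu}G^3_{\mu\nu}\big],
\]
and the ghost graph is one half of $D_{1\rho}D'_{2\sigma}G^1_{\rm gh}G^2_{\rm gh}G^3_{\rho\sigma}$.
Colour conservation gives $\Sigma^i\Sigma^j\to-\hf\Sigma^i\Sigma^i$ for $i\ne j$.
We integrate over $y<1$ with the measure $y^{1-\ep}dy/(1-\ep)$.

Since $\chi(1)=0$, integration by parts leaves boundary terms only when a
single line carries both powers of $F$. In that case all gluon lines are
proportional to $\delta_{\mu\nu}$. The integrand above then exceeds the chiral one
of section~4 by $\frac32\partial(G^2\partial G)$, and the integration by parts
used in the first row below produces $\frac34\partial(G^2\partial G)$. The net
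boundary term is $-\frac34(\phi_y-2\phi)_{y=1}=-\frac{21}{32}$.

We sort the terms by the origin of the two powers of $F$: one line, the
magnetic term $\chi$, or the orbital term $\hf\Sigma z$. In units of
$g^2N^2F^2e^{2\ep L}/[(16\pi^2)^2(1-\ep)]$ they are
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l|l}
&\text{integrand}&\text{result}\\\hline
\text{one line}&-\frac34(d-1)h^2\partial^2\phi-h\,\partial h\!\cdot\!\partial\phi_0-\hf\phi(\partial h)^2
&\frac5{4\ep^2}-\frac{13}{8\ep}-\frac3{32}\\
\text{boundary}&&-\frac{21}{32}\\
\text{magnetic}^2&\frac14\big(\frac5d-2\big)\chi h\,\partial^2\chi+\frac18\big(1-\frac7d\big)\chi^2\partial^2h
&\frac3{4\ep^2}-\frac1{4\ep}-\frac38\\
\text{mixed}&\frac y{2d}\big[\hf(d+2)\chi_yh^2+(d-8)\chi hh_y\big]
&-\frac1{2\ep^2}+\frac3{8\ep}+\frac5{16}\\
\text{orbital}^2&\frac{4-3d}{4d}\,yh^3&-\frac1{4\ep}+\frac1{16}\\
\text{quartic}&-\frac38\chi(0)^2\ \text{(no integral)}&-\frac3{2\ep^2}+\frac3{2\ep}
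\end{array}
\]
Here $\partial^2h$ is a $\delta$-function. The sum is $-1/(4\ep)-\frac34$.
The wave-function counterterm multiplies the source $2\kappa$. It adds
$\frac53e^{\ep L}/\ep$ in units of $g^2N^2F^2/(16\pi^2)^2$, and the total in
these units is
\begin{equation}
\frac{17}{12\ep}+\frac76L-1 .
\label{flatg}
\end{equation}

For the quark graph the Dirac traces give the integrand
\[
(d-2)\,yT\Big[2Nh_y^2\phi+4C_Fhh_y\psi+\frac{6-d}d\Big(\frac N2-C_F\Big)h^3+\frac{2N}d\chi hh_y\Big].
\]
Its integral is $NT(\frac1{2\ep}+\frac54)+C_FT(-\frac3{2\ep}+\frac54)$, again times
$e^{2\ep L}/(1-\ep)$. The counterterms add $(C_F-\frac43N)Te^{\ep L}/\ep$. The total is
\begin{equation}
-\frac1\ep\Big(\frac56NT+\frac12C_FT\Big)+NT\Big(\frac74-\frac L3\Big)-C_FT\Big(\frac14+2L\Big).
\label{flatq}
\end{equation}

For the instanton, $g^2\int F^2/(16\pi^2)^2=2\as$. We remove the poles and
subtract (\ref{Wr}) evaluated on the present propagators. These have $A_0=0$ and
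$A_1=-3\kappa/8$, and $\sum\kappa=12N$ on the unit sphere. The background term is
\begin{equation}
W_F=\as N^2\Big(\frac73L-\frac32\Big)
+\as T\Big[N\Big(\frac52-\frac23L\Big)-C_F\Big(\frac12+4L\Big)\Big].
\end{equation}

\section{Collective coordinates}

\subsection*{The stabilizer}
Gauge transformations in $H$ rotate $Ka$. When $X\neq0$ this adds a term to the
Faddeev--Popov measure, as it does in the trivial sector~\cite{dds}.
Parametrize the gauge orbit by $e^{g\omega}$ with $P_H\omega=0$. A change
$d\omega$ is a gauge transformation with parameter
$d\omega+\frac g2[d\omega,\omega]+\dots$. Its component along $H$ changes $Ka$ by
$\frac{g^2}2[\omega,P_H[d\omega,\omega]]$. The Jacobian thus contains the
extra factor $1+\frac{g^2}2\sum_e\|[Ka,e]\|^2$, where $e$ runs over an
orthonormal basis of the range of $P_H$.

We need $X$ at coincident points. It is $\sum_l2p\,\Lambda X$, where for $l>j$
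\[
\Lambda X=\frac1\Lambda+\frac2{2j+1}\Big(\frac1{\Lambda-2j-2}-\frac1{\Lambda+2j}\Big).
\]
A sum of $2p/(p^2-n^2)$ starting at $p_1$ has the $\ms$ value
$\ell+1-H_{p_1-n-1}-H_{p_1+n-1}$, in terms of harmonic numbers. The constant is
fixed by comparison with $\int d^dk/(k^2+m^2)^2$. This gives $\ell-\frac16$ for
singlets. For doublets the mode $l=\hf$ adds $12\cdot\frac{37}{72}$ to
$\ell-\frac{11}{12}$, giving $\ell+\frac{21}4$. The colour weights are $w_0$ for
doublets and $N\nu^2-w_0$ for singlets, so that
\begin{equation}
W_H=\frac{\as}2\Big[\frac{65}{12}w_0+N(5-4N)\Big(\ell-\frac16\Big)\Big].
\end{equation}

\subsection*{Position and size}
We fix these by $z^A\cdot a=0$, transported to other values of $(x_0,\rho)$ by
conformal transformations. This is equivalent to (\ref{bary}) at our order.
The term of $\int qY^A$ linear in $a$ is proportional to $z^A\cdot a$. The
quadratic term is the integral of $\partial Y^A$ with the Chern--Simons current of $a$.
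Its leading-order mean vanishes by SO(5) symmetry, and there is no
gauge-invariant local vector of dimension three that could be added to it by
renormalization. The two sets of coordinates therefore differ by a quantity whose
mean and variance are both ${\cal O}(g^4)$.

Let $\xi^B=\partial Y^B$ and ${\cal R}_Ba=\xi^B\!\cdot Da-Y^Ba$. After elimination of the
ghosts, the Jacobian is the determinant of
\[
\delta^{AB}+\big(g\,z^A\!\cdot{\cal R}_Ba-g^2z^A\!\cdot[a,K{\cal R}_Ba]\big)/\|z\|^2,
\qquad\|z\|^2=32\pi^2/5 .
\]

The square of the linear term gives $J_1$. Integrating by parts,
$z^A\cdot{\cal R}_Ba=(Y^Az^B+3Y^Bz^A)\cdot a$. The combinations
$Y^Az^B\pm Y^Bz^A$ lie in the harmonics $(2,0)$ and $(1,1)$, where $G$ has the
eigenvalues $\frac16$ and $\frac1{10}$. Each has squared norm $64\pi^2$, summed
over $A,B$. Hence
\begin{equation}
J_1=-\frac{25}2\as\Big(\frac46-\frac1{10}\Big)=-\frac{85}{12}\as .
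\end{equation}

The trace of the quadratic term gives $J_2$. We use
$\xi^A_\mu(x)\xi^A_\nu(x')={\rm diag}(\cos\theta,1,1,1)$ and
$\xi^A_\mu(x)Y^A(x')=-\delta_{\mu0}\sin\theta$. With (\ref{rule}), its cut-off value is
\[
\frac{5\as}{12}\int_\delta^1du\,uv\;{\rm tr_{colour}}
\big\{\Gamma\,[\tau(C+2\Sigma)G+\Sigma(\cos\theta\,\partial_\theta G-\sin\theta\,G)]\big\}_{00}.
\]
Each multiplet contributes $C\,T_j$ to the integral, where
\begin{align*}
T_j=\int_\delta^1du\,\Big\{&-2v^j\big[r_+g_+(j+1-ju)+r_-g_-(j-(j+1)u)\big]\\
&+(1-2u)\,\frac{v^{2j+1}}{u^2}\big[r_+-r_-(1+(2j+1)u)\big]\Big\}.
\end{align*}
This gives $T_{1/2}=8\ln\delta+\frac{26971}{1800}$ and $T_1=12\ln\delta+\frac{461}{20}$.

For $u<\delta$ we use the flat propagators of section~5. The two orbital terms
and the magnetic term add up to
$5g^2N(y/d)(2hh_y+\chi_yh_y)=-5g^2N\,2(d-2)h^2/d$. Therefore
\begin{equation}
J_2=\frac{5\as}{12}\Big(2T_1+\frac32\nu\,T_{1/2}\Big)-5\as N(L+\hf).
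\end{equation}

\subsection*{Sum on the sphere}
At $\ell=0$, and without the terms in $\delta$, the contributions to $W/\as$ are
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
&\text{gauge field}&\text{per flavour}\\\hline
W_g,\ W_q&\frac{19}{24}w_0-\frac{1387}{2880}\nu-\frac{2033}{120}&-\frac73N+\frac{449}{40}-\frac{25}{12N}\\
W_z&&-2N-\frac{71}{12}+\frac{61}{12N}\\
W_r&N\big(\frac{379}{90}-\frac{11}2\nu\big)&\frac32N-\frac{193}{36}\\
W_F+W_m&-\frac32N^2&\frac{17}8N-\frac7{8N}\\
W_c+W_H&\frac{65}{24}w_0+\frac16N(5-4N)&\\
J_1+J_2&\frac{97}8+\frac{26971}{2880}\nu-\frac52N&
\end{array}
\]
Adding them and restoring $\ell$, we obtain
\begin{equation}
\frac W{\as}=\frac{B_1}2\,\ell-\frac23N^2-\frac{373}{180}N-\frac{19}{12}
+n_f\Big(-\frac{17}{24}N-\frac{19}{360}+\frac{17}{8N}\Big).
\label{sphere}
\end{equation}

\section{From the sphere to flat space}

In this section $\theta$ is measured from the $I$-centre. By the local
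renormalization group~\cite{osb}, the flat theory at scale $\mu$ equals the theory on
the unit sphere with local scale $\mu\rho/2v$ and masses $m\rho/2v$. The
field-independent Weyl anomaly cancels against the trivial sector.

Write $\mu\rho/2v=\mu_0e^\sigma$ with $\sigma=-\ln v-\frac56$, which has zero mean.
Then
\begin{equation}
\ell=2t+2(\gamma_E-\ln2)+\tfrac53 .
\label{ell}
\end{equation}
Let $s=F^2/32\pi^2$ be the normalized action density, and $\psi_0$ the zero mode in
the fluctuating field, normalized on the sphere. The flat density is obtained by inserting
\[
\exp\Big[(\beta_0+\beta_1\as)\int\sigma s\Big]\;
\Big[\int\frac{1+2\gamma_0\as\sigma}v\,\psi_0^\dagger\psi_0\Big]^{n_f}.
\]
On the sphere the means of $s$ and $\psi_0^\dagger\psi_0$ are exactly uniform.
Thus only two effects arise at ${\cal O}(\as)$.

First, the mean of $\sigma$ with weight $1/v$ is $\frac23$. This contributes
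$\frac43\gamma_0n_f\as=4C_Fn_f\as$.

Second, the inserted factors fluctuate. To linear order, $\int\sigma s$ changes by
\[
\Delta=-\frac g{8\pi^2}\int\partial_\mu\sigma\,F_{\mu\nu}a_\nu .
\]
Since $-\nabla^2\sigma=1/v-3$ and $\psi_0$ is covariantly constant,
$S^\dagger v^{-1}\psi_0=\hat e\!\cdot\!\partial\sigma\,\psi_0$. Inserting
$\delta\psi_0=-gS\hat a^\dagger\psi_0$, one finds that the relative change of
$\int\psi_0^\dagger\psi_0/v$ is also $\Delta$.

The source in $\Delta$ consists of triplet modes $(l,0)$, on which
$G=1/[(l-1)(l+4)]$ for $l\geq2$. The function $1/v$ is the conformal scalar propagator
from the point at infinity, with eigenvalues $1/[(l+1)(l+2)]$. Hence
\begin{equation}
\langle\Delta^2\rangle=12\as\sum_{l\ge2}\frac{2l+3}{(l-1)l(l+1)(l+2)(l+3)(l+4)}=\frac3{20}\as .
\end{equation}
The average of $e^{\beta_0\Delta}(1+\Delta)^{n_f}$ then contributes
$\frac3{40}[(\beta_0+n_f)^2-n_f]\as$.

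Adding both effects to (\ref{sphere}), with $\ell$ from (\ref{ell}), gives
$\as(c_2+B_1t)$ with $c_2$ as stated in (\ref{c2}).

\section{Checks}

{\it Poles.} The double poles cancel in section~5. The simple poles of
(\ref{flatg}) and (\ref{flatq}) add up to $\beta_1/8\ep$, with
$\beta_1=\frac{34}3N^2-\frac{20}3NT-4C_FT$. They are removed by the
renormalization of the classical action.

{\it Cutoff and scale.} The terms in $1/\delta$ and $\ln\delta$ cancel in $W$.
The coefficient of $\ell$, which was not an input, reproduces the logarithm of
ref.~\cite{mrs} together with that of the running masses.

{\it Gauge independence.} The constant $\lambda_{1/2}$ in (\ref{G}) is a gauge
parameter. In units of $\as\nu\lambda_{1/2}$ it contributes $-N+\frac{27}{32}$ to
$W_g+W_r$, then $N-\frac32$ to $W_H$, and $\frac{21}{32}$ to $J_2$. Per flavour
it contributes $-1$, $\hf$ and $\hf$ to $W_q$, $W_r$ and $W_z$. Both sums vanish.

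{\it Supersymmetry.} This check tests the finite parts. It uses a continuation
in $N$ and is not part of the derivation.

Replace the quarks by one Majorana gluino. The one-instanton correlator of $N$
gluino bilinears is position independent and proportional to
$\Lambda_{\rm SYM}^{3N}/[(N-1)!\,(3N-1)]$~\cite{susy}. As $N\to1$, the zero of
$d_0\propto1/(N-2)!$ is compensated by a pole of the integral over small $\rho$.
Its residue is the density with a constant gluino mass. At $N=1$ that density
should therefore be proportional to $\hat m\Lambda_{\rm SYM}^3/\rho$, where $\hat m$
is the invariant mass. The $\ms$ coefficients~\cite{rg} are
$(\beta_0,\beta_1,\beta_2)=(3,6,19)$ and $(\gamma_0,\gamma_1)=(3,16)$. They predict
\begin{equation}
c_2^{\rm SYM}=\frac{\beta_1^2-\beta_0\beta_2}{2\beta_0^2}
-\frac{\gamma_1}{\beta_0}+\frac{\gamma_0\beta_1}{\beta_0^2}=-\frac92 .
\label{sym}
\end{equation}

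In our calculation we now set $w_q=w/2$ (per ordering of the lines),
$T=N/2$, $C_F=N$, and $n_f=N$ in $W_m$.
The gauge part of (\ref{sphere}) is $-\frac{389}{90}$ at $N=1$. The fermionic
terms $W_q+W_r+W_F+W_m$ give $\frac{5063}{360}$.

The Pfaffian is not linear in the mass profile, so we evaluate the zero-mode
term with flat propagators and average over the position of the point at infinity.
The required averages are $\langle1/v_x\rangle=3$,
$\langle v_x/v_{x'}\rangle=1+u$ and $\langle1/v_xv_{x'}\rangle=-6\Xi$, with $\Xi=\ln u/v$.
In (\ref{Wz}) they replace $\bar A_{j_2}$ by
\[
v^{j_2-1/2}g_0\quad(j_1=\hf),\qquad
v^{j_2-3/2}\,\frac{8-11u+3u(2-3u)\Xi}{8u}\quad(j_1=1).
\]
The flat quark propagator is $S-\pi_j(\hat e\!\cdot\!\partial\sigma)^\dagger$, which adds
\[
-\frac{\as}3\sum w\int_0^1du\,u\,(2+u+3u\Xi)\,[\pi\,\pi;G].
\]
We sort the sum of these two terms by the gluon function: $g_0$, then $g_\pm$
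for $j=\hf$, then $g_\pm$ for $j=1$. Its finite part is
\[
-\tfrac{61}{24}+\tfrac{689}{48}+\tfrac{311}{48}-\tfrac{33}2-\tfrac{577}{30}=-\tfrac{2093}{120}.
\]

The fluctuation term of section~7 becomes $\frac3{40}(\beta_0+N)^2=\frac65$. The
weighted mean of $\sigma$ is $\frac23$ for each of the $2\nu$ doublet zero modes,
and $0,0,1,1$ for the four triplet modes. Their sum, multiplied by $\gamma_0$, gives $2$.
Altogether,
\[
-\frac{389}{90}+\frac{5063}{360}-\frac{2093}{120}+\frac65+2=-\frac92 ,
\]
in exact agreement with (\ref{sym}). Every sector of section~4 enters this sum
with a non-zero weight.

\section{``Fiducial'' region and HERA cross-section}

The new term gives the size of the first correction to the semiclassical
density without recourse to lattice data. We use the parameters of
ref.~\cite{rs}, $\Lambda_{\ms}=238$ MeV for $n_f=0$ and 282 MeV for $n_f=3$,
with the expanded two-loop form of $\alpha_s(1/\rho)$:
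\[
\begin{array}{c|cc|cc}
&\multicolumn{2}{c|}{n_f=0}&\multicolumn{2}{c}{n_f=3}\\
\rho\ [{\rm fm}]&\alpha_s&c_2\as&\alpha_s&c_2\as\\\hline
0.1&0.19&-0.40&0.26&-0.12\\
0.2&0.28&-0.58&0.40&-0.19\\
0.3&0.40&-0.83&0.62&-0.30
\end{array}
\]

In the quenched theory, where the lattice comparison was made, the correction
is large. At $\rho=0.3$ fm the two equivalent truncations $1+c_2\as$ and
$e^{c_2\as}$ give 0.17 and 0.44. The exponentiated correction corresponds to
lowering $\Lambda_{\ms}$ by about 7\%, which lies within the error of 8\% used in
ref.~\cite{rs}. The observed agreement in normalization is thus not
contradicted. It should not, however, be read as evidence that higher orders
are small. A sharper test should measure the size by (\ref{bary}), since a size
defined by cooling may differ from it at ${\cal O}(\alpha_s)$.

For three flavours the quark terms cancel most of the gluonic correction. The
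remainder is at most 30\% for $\rho\le0.3$ fm, the range probed by the
saddle point in the fiducial region $Q'\geq8$ GeV. The DIS cross-section
contains the density twice. Carried over to it, our correction amounts to a
factor $e^{2c_2\as}$, which is 0.55 at $\rho=0.3$ fm and 0.78 at 0.1 fm.

\section{Going beyond the density}

Eq.~(\ref{c2}) is the complete next-to-leading correction to the density. It
is not the complete correction to the HERA cross-section, and we do not quote a
new value for the latter. In a scattering process the mass factors in
(\ref{dens}) are replaced by external quark legs. These legs, the incoming gluon
and the $I\overline I$-interaction receive their own ${\cal O}(\alpha_s)$
corrections, which we have not calculated. Only their sum with $c_2$ is
independent of the definition of $\rho$.

The process-dependent corrections involve at most one loop in the
$I$-background, and the propagators of section~3 provide a starting point for
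them. The two-loop ingredient, which is common to DIS, to hadronic
collisions~\cite{kks} and to the vacuum distribution of small instantons, is
given by (\ref{c2}).

\end{document}
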